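# A short proof of cutoff for the Glauber–Misanthrope process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rameh recently proved cutoff for the Glauber–Misanthrope process on the cycle by information percolation. We give a short, self-contained proof based on two couplings and the variance identity for Markov semigroups. The main step shows that, in unit time, the semigroup turns any function with values in $[0,1]$ into one with Lipschitz constant $O(N^{-1/2})$. The proof also gives a cutoff window of constant order and removes the smallness condition on the misanthrope perturbation.

## 1. Introduction

### The model

Fix integers $\kappa\ge1$ and $m\ge0$. Let $\mathbb T_N=\mathbb Z/N\mathbb Z$, with graph distance $|x-y|$, and assume $N>4m+2$. The Glauber–Misanthrope process is the Markov chain on $\Omega=\{0,\dots,\kappa\}^{\mathbb T_N}$ with transitions

$$
\begin{aligned}
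\eta&\to\eta-\delta_x+\delta_y &&\text{at rate } \eta(x)(\kappa-\eta(y))\big(\beta+\tilde b(\eta(x),\eta(y))\big),\quad y=x\pm1,\\
\eta&\to\eta+\delta_x &&\text{at rate } (\kappa-\eta(x))\,c_x^+(\eta),\\
\eta&\to\eta-\delta_x &&\text{at rate } \eta(x)\,c_x^-(\eta).
\end{aligned}
$$

Here $\beta=\beta_N>0$. The fixed function $\tilde b\ge0$ is nondecreasing in its first argument and nonincreasing in its second. We set $c_x^\pm(\eta)=c_\pm(\eta(x+\cdot))$, where $c_+$ and $c_-$ are fixed positive functions of the sites in $[-m,m]$, with $c_+$ nondecreasing and $c_-$ nonincreasing.

Write $L$ for the generator, $P_t$ for the semigroup and $\pi$ for the invariant law. Set

$$
d(t)=\max_\eta\|P_t(\eta,\cdot)-\pi\|_{\rm TV},\qquad T_{\rm mix}(\theta)=\inf\{t:d(t)\le\theta\}.
$$

Let $M(\eta)=\sum_x\eta(x)$, and let $\top$ and $\bot$ be the full and empty configurations. Define

$$
h_t=P_tM,\qquad r(t)=h_t(\top)-h_t(\bot),\qquad T_{\rm eq}=\inf\{t:r(t)\le\sqrt N\}.
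$$

Finally, for $\alpha\in[0,\kappa]$, let $R(\alpha)$ be the mean of $(\kappa-\eta(0))c_+(\eta)-\eta(0)c_-(\eta)$ when the $\eta(x)$ are independent $\mathrm{Bin}(\kappa,\alpha/\kappa)$ variables.

### Known results

Let $\upsilon_-=\min c_++\min c_-$. Rameh [R] writes the two functions $c_\pm-\min c_\pm$ as nonnegative combinations of monotone indicator functions, and denotes the total weight by $\upsilon_+$. We need only the consequence $\max c_\pm-\min c_\pm\le\upsilon_+$. The hypotheses of [R] are

$$
\beta=N^2\quad\text{and}\quad 2(2\kappa-1)\kappa\max\tilde b+(\kappa(2m+1)-1)\upsilon_+<\upsilon_-, \tag{L1}
$$

$$
2(4\kappa-2)\kappa\max\tilde b+(4\kappa m+2\kappa-2)(2m+1)\kappa\,\upsilon_+<\upsilon_-. \tag{L2}
$$

The main results of [R] (Theorems 1.1 and 1.2 and Proposition 1.1) state that, for every $\theta\in(0,1)$:

- Under (L1) or (L2), $\liminf_{N\to\infty} T_{\rm mix}(\theta)/T_{\rm eq}\ge1$.
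- Under (L1), $T_{\rm mix}(\theta)\sim T_{\rm eq}\sim \log N/(2|R'(\alpha_\star)|)$, where $\alpha_\star$ is the unique zero of $R$.

The introduction of [R] contains a few misprints, so we follow its proofs. Jumps are between nearest neighbours, $T_{\rm eq}$ is defined through the total expected discrepancy $r(t)$, and the constant involves $|R'(\alpha_\star)|$.

The proof in [R] adapts work of Tran [T] on the Glauber–Exclusion process, which is the case $\kappa=1$, $\tilde b=0$, $\beta=N^2$. Tran proved cutoff with window $O(\log\log N)$, in dimensions one and two, whenever $R$ has a unique zero and $R'$ is negative there. Tanaka and Tsunoda [TT] had earlier proved an $O(\log N)$ upper bound when $\max R'<0$.

Both [R] and [T] use the information percolation method of Lubetzky and Sly [LS]. I know of no other proof of these cutoff results. Pedrotti and Salez [PS] recently bounded the mixing window of any Markov process in terms of a local Poincaré constant. To my knowledge that constant has not been estimated for this model, and their criterion does not locate the cutoff.

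### What is new

Let $F=LM$ be the drift of the number of particles. Our only further assumption is that, for some $\lambda>0$ independent of $N$,

$$
F(\eta+\delta_x)-F(\eta)\le-\lambda\qquad\text{whenever }\eta(x)<\kappa. \tag{D}
$$

This condition involves neither $\beta$ nor $\tilde b$.

**Each of (L1) and (L2) implies (D).** The function $F$ is a sum of $\kappa N$ terms: a term $c_y^+$ for each vacancy at a site $y$, and a term $-c_y^-$ for each particle there. Adding a particle at $x$ turns one vacancy term into a particle term, which lowers it by at least $\upsilon_-$. It changes at most $\kappa(2m+1)-1$ other terms, each by at most $\upsilon_+$. So (D) holds with
$$\lambda=\upsilon_--(\kappa(2m+1)-1)\upsilon_+,$$
which is positive under either hypothesis.

Throughout, $c$ and $C$ denote positive constants that may change from line to line. They depend only on $\kappa,m,\tilde b,c_\pm,\lambda$, and never on $N$ or $\beta$.

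**Theorem.** *Assume (D). Let $\beta>0$ be arbitrary, and put $\ell=\min(N,\sqrt\beta)$.*

*(a) We have $T_{\rm eq}\ge c\log N$, and $d(T_{\rm eq}-s)\ge1-Ce^{-2\lambda s}$ for $0\le s\le T_{\rm eq}$.*

*(b) We have $d(T_{\rm eq}+s)\le C\sqrt{N/\ell}\;e^{-\lambda s}$ for $s\ge0$.*

*(c) The function $R$ has a unique zero $\alpha_\star$, and $\gamma:=-R'(\alpha_\star)\ge\lambda$. If $\beta\ge N^2$, then $\big|T_{\rm eq}-\frac{\log N}{2\gamma}\big|\le C$.*

Thus $T_{\rm mix}(\theta)\ge T_{\rm eq}-O_\theta(1)$ for every $\beta$. For $\beta\ge N^2$ we get

$$
T_{\rm mix}(\theta)=T_{\rm eq}+O_\theta(1)=\frac{\log N}{2|R'(\alpha_\star)|}+O_\theta(1).
$$

This contains all the results of [R] stated above, with a bounded window and no restriction on the size of $\tilde b$. Parts (a) and (b) also give cutoff at $T_{\rm eq}$ whenever $\beta\ge N^{2-o(1)}$. We do not recover Tran's full high-temperature regime or his two-dimensional result.

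### Method

The proof in [R] uses a branching dual process, two idealised branching processes coupled to it, a three-colouring of sites, a perturbation lemma for product measures, and an excursion analysis of two conditionally independent tracers. We use none of these. Instead we track the effect on a function $g$ of adding one particle and of moving one particle:

$$
A(g)=\max_{\eta,x}|g(\eta+\delta_x)-g(\eta)|,\qquad
B(g)=\max_{\eta,\;x\ne y}\frac{|g(\eta+\delta_x)-g(\eta+\delta_y)|}{|x-y|}.
$$

The maxima are over choices for which all the configurations lie in $\Omega$. Note that $A(g)$ is the Lipschitz constant of $g$ for the $\ell^1$ distance.

We also use $\Gamma g(\eta)=\sum_{\zeta\ne\eta}L(\eta,\zeta)(g(\zeta)-g(\eta))^2$. Differentiating $s\mapsto P_s[(P_{t-s}g)^2]$ gives the standard identity

$$
\operatorname{Var}_\eta g(\eta_t)=\int_0^t\mathbb E_\eta\big[\Gamma(P_{t-s}g)(\eta_s)\big]\,ds. \tag{1}
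$$

The upper bound rests on two observations. For bounded $f$, identity (1) bounds, on average, the sum over all sites of the squared effects on $P_tf$ of a birth or a death. When $\beta=N^2$, a bound on $B$ shows that a large effect at one site forces a large effect at order $N$ sites. So each effect is $O(N^{-1/2})$.

Sections 2–5 prove (a) and (b), and hence cutoff. Section 6 is needed only for the explicit location in (c).

The use of (1) to prove smoothing follows the idea of the reverse Poincaré inequality [BGL]. The coupling in Section 2 is the classical basic coupling. The slots in Section 3 are the expanded graph of Tsegaye [Ts], also used in [R]. Lemma 2 and Section 6 are in the spirit of the consistency–stability method of [MMM].

## 2. Adding a particle

Couple two copies of the chain as follows. Each jump, birth or death is made by both copies at the smaller of its two rates. The copy with the larger rate makes it alone at the difference of the rates.

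This coupling preserves the order $\eta\le\eta'$. Indeed, the order could only fail at a site $z$ with $\eta(z)=\eta'(z)$, through an arrival in $\eta$ alone or a departure in $\eta'$ alone. By the monotonicity assumptions, each move bringing a particle to such a site is at least as fast in $\eta'$. Likewise, each move removing a particle from it is at least as fast in $\eta$.

For initial states $\eta\le\eta'$, put $Z_t=M(\eta_t')-M(\eta_t)=\|\eta'_t-\eta_t\|_1$.

**Lemma 1.** *For all $s,t\ge0$ and all functions $g$,*

$$
e^{-Cs}r(t)\le r(t+s)\le e^{-\lambda s}r(t), \tag{2}
$$

$$
A(P_tg)\le e^{-\lambda t}A(g),\qquad \max P_tg-\min P_tg\le2A(g)\,r(t). \tag{3}
$$

*Moreover, if $Z_0=1$, then*

$$
\mathbb E[Z_t\mathbf 1_{Z_t\ne1}]\le Ct. \tag{4}
$$

*Proof.* We have $\frac d{dt}\mathbb EZ_t=\mathbb E[F(\eta'_t)-F(\eta_t)]$. By (D) and the bound $A(F)\le C$, this lies between $-C\,\mathbb EZ_t$ and $-\lambda\,\mathbb EZ_t$. Starting from $(\bot,\top)$ gives (2).

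Next, $|P_tg(\eta')-P_tg(\eta)|\le A(g)\,\mathbb EZ_t$. Taking $\eta'=\eta+\delta_x$ gives the first bound in (3). Taking $\eta=\bot$ gives the second, because $h_t$ is nondecreasing and so $\mathbb EZ_t=h_t(\eta')-h_t(\bot)\le r(t)$.

Finally, $Z$ changes only when one copy makes a birth or a death alone. While $Z=1$, this can happen only within distance $m$ of the discrepancy, and so at rate at most $C$. Hence $\mathbb P(Z_t=1)\ge e^{-Ct}$ if $Z_0=1$. Since $\mathbb EZ_t\le1$, (4) follows. ∎

The function $r$ is continuous and $r(0)=\kappa N$. So (2) gives $r(T_{\rm eq})=\sqrt N$ and $T_{\rm eq}\ge c\log N$.

## 3. Moving a particle

Put $\kappa$ *slots* above each site, each empty or holding one particle. Let $\eta(x)$ count the occupied slots above $x$. The slots evolve by two mechanisms.

- *Stirring.* Any two slots above adjacent sites exchange their contents at rate $\beta$.
- *Slow moves at $x$.* A particle above $x$ jumps to each empty slot above $y=x\pm1$ at rate $\tilde b(\eta(x),\eta(y))$, and dies at rate $c_x^-(\eta)$. An empty slot above $x$ is filled at rate $c_x^+(\eta)$.

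Summing over slots shows that $\eta_t$ has generator $L$.

The slow moves at $x$ have bounded total rate. We generate them by a Poisson clock of constant rate at $x$. At each ring, an independent uniform variable selects at most one move, with the appropriate probabilities. A ring reads and changes only slots within distance $m+1$ of $x$.

**Lemma 2.** *For every function $g$,*

$$
B(P_tg)\le\frac{C A(g)}{\sqrt{\beta t}}\qquad(0<t\le1). \tag{5}
$$

*Moreover,*

$$
A(h_t)\le e^{-\lambda t},\qquad B(h_t)\le\frac{Ce^{-\lambda t}}{\sqrt\beta}\qquad(t\ge0). \tag{6}
$$

*Proof.* Represent $\eta+\delta_x$ and $\eta+\delta_y$ by slot configurations that differ only in one slot above $x$ and one above $y$. Put a marker in each of these two slots, and let the stirring carry the markers.

Drive both copies by the same clocks and uniform variables, with one exception. While the markers are above adjacent sites, each copy uses its own independent rate-$\beta$ clock to exchange the two marked slots. Let $\tau$ be the first time that one of these exceptional clocks rings or the markers are above the same site.

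Record the difference of the markers' sites, and set it to $0$ at time $\tau$. This is a simple random walk on $\mathbb T_N$, absorbed at $0$, with rate $2\kappa\beta$ in each direction. The only rate to check is that of the step from $\pm1$ to $0$, which is $2(\kappa-1)\beta+2\beta=2\kappa\beta$.

Let $W$ be the walk on $\mathbb Z$ with the same rates, started at $0$, and let $D=|x-y|$. The reflection principle and the usual bound $\max_z\mathbb P(W_s=z)\le C/\sqrt{\beta s}$ give

$$
\mathbb P(\tau>s)\le\mathbb P(-D<W_s\le D)\le\frac{CD}{\sqrt{\beta s}}.
$$

Let $\tau'$ be the first time before $\tau$ at which a slow clock rings within distance $m+1$ of a marker, with $\tau'=\infty$ if there is none. Such rings have bounded total rate, so

$$
\mathbb P(\tau'\le t)\le C\int_0^t\mathbb P(\tau>s)\,ds\le CD\sqrt{t/\beta}.
$$

Before time $T=\min(\tau,\tau',t)$, the copies differ exactly by an exchange of the two marked slots. Let $\zeta$ and $\zeta'$ be their occupation numbers at time $T$. By optional stopping,

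$$
P_tg(\eta+\delta_x)-P_tg(\eta+\delta_y)=\mathbb E\big[P_{t-T}g(\zeta)-P_{t-T}g(\zeta')\big].
$$

We bound the absolute value of the difference inside the expectation.

- If $T=\tau$, then $\zeta=\zeta'$, and the difference is zero.
- If $T=\tau'$, each copy has just made at most one slow move, so $\|\zeta-\zeta'\|_1\le6$. By (3), the difference is at most $6A(g)$.
- If $T=t$, the difference is at most $2A(g)$, and it is zero when $g=M$.

Therefore $B(P_tg)\le CA(g)\big(\sqrt{t/\beta}+1/\sqrt{\beta t}\big)$, and the second term is absent when $g=M$. This proves (5), and also the bound on $B(h_t)$ for $t\le1$. The bound on $A(h_t)$ follows from (3). For $t>1$, apply (5) to $h_t=P_1h_{t-1}$. ∎

## 4. The lower bound: proof of (a)

Each state has $O(N)$ possible transitions. A jump changes $h_s$ by at most $\min(B(h_s),2A(h_s))$, and a birth or death changes it by at most $A(h_s)$. So (6) gives

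$$
\Gamma h_s\le CN\big(\beta B(h_s)^2+A(h_s)^2\big)\le CNe^{-2\lambda s}.
$$

By (1), $\operatorname{Var}_\eta M(\eta_t)\le CN$ for all $\eta$ and $t$. Letting $t\to\infty$ gives $\operatorname{Var}_\pi M\le CN$.

One of the means $h_t(\top)$ and $h_t(\bot)$ is at distance at least $r(t)/2$ from $\pi(M)$. Consider the event that $M$ is closer to this mean than to $\pi(M)$. Chebyshev's inequality, applied under both laws, gives

$$
d(t)\ge1-\frac{CN}{r(t)^2}.
$$

By (2), $r(T_{\rm eq}-s)\ge e^{\lambda s}\sqrt N$. This proves (a). ∎

## 5. The upper bound: proof of (b)

We begin with a deterministic inequality.

**Lemma 3.** *Let $\eta$ and $\eta'=\eta+\delta_x$ belong to $\Omega$. For every function $g$ and every real $k\in(0,N]$,*

$$
|g(\eta')-g(\eta)|\le kB(g)+C\sqrt{\frac{\Gamma g(\eta)+\Gamma g(\eta')}{k}}.
$$

*Proof.* Put $\Delta=|g(\eta')-g(\eta)|-kB(g)$. We may assume $\Delta>0$. There are at least $k$ sites $y$ with $|x-y|\le k$. Consider any one of them.

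- If $\eta(y)<\kappa$, then $|g(\eta+\delta_y)-g(\eta')|\le kB(g)$. Hence $|g(\eta+\delta_y)-g(\eta)|\ge\Delta$.
- If $\eta(y)=\kappa$, then $\eta'-\delta_y$ is obtained from $\eta$ by moving a particle from $y$ to $x$, so $|g(\eta'-\delta_y)-g(\eta)|\le kB(g)$. Hence $|g(\eta'-\delta_y)-g(\eta')|\ge\Delta$.

Every possible birth or death has rate at least $c$. Each such $y$ therefore contributes at least $c\Delta^2$ to $\Gamma g(\eta)+\Gamma g(\eta')$, and this sum is at least $ck\Delta^2$. ∎

**Proposition 4 (smoothing).** *For every $f:\Omega\to[0,1]$, we have $A(P_1f)\le C/\sqrt\ell$.*

*Proof.* Let $a(t)=A(P_tf)$. Then $a\le1$, and $a$ is nonincreasing by (3).

Fix $0<t\le1$. For $s\in[0,t]$, put $g_s=P_{3t-s}f=P_t(P_{2t-s}f)$. By (3) and (5),

$$
A(g_s)\le a(t),\qquad B(g_s)\le\frac{Ca(t)}{\sqrt{\beta t}}.
$$

Run the coupling of Section 2 from $\eta$ and $\eta'=\eta+\delta_x$. For every $s\in[0,t]$,

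$$
P_{3t}f(\eta')-P_{3t}f(\eta)=\mathbb E[g_s(\eta'_s)-g_s(\eta_s)].
$$

By (4), the event $\{Z_s\ne1\}$ contributes at most $Ct\,a(t)$ in absolute value. On $\{Z_s=1\}$ we apply Lemma 3. This gives

$$
|P_{3t}f(\eta')-P_{3t}f(\eta)|\le C\Big(t+\frac k{\sqrt{\beta t}}\Big)a(t)+\frac C{\sqrt k}\,\mathbb E\sqrt{\Gamma g_s(\eta_s)+\Gamma g_s(\eta'_s)}.
$$

Identity (1), applied to $f$ at time $3t$ in each copy, gives

$$
\int_0^t\mathbb E[\Gamma g_s(\eta_s)+\Gamma g_s(\eta'_s)]\,ds\le1.
$$

Average the preceding bound over $s\in[0,t]$, use Jensen's inequality, and maximise over $\eta$ and $x$:

$$
a(3t)\le C\Big(t+\frac k{\sqrt{\beta t}}\Big)a(t)+\frac C{\sqrt{kt}}.
$$

Now take $k=\ell t$ and multiply by $3t$. Since $\ell\le\sqrt\beta$ and $t\le\sqrt t$, there is a constant $C_1$ such that

$$
3t\,a(3t)\le C_1\sqrt t\cdot t\,a(t)+\frac{C_1}{\sqrt\ell}\qquad(0<t\le1). \tag{7}
$$

Choose a constant $t_0\in(0,1]$ with $C_1\sqrt{t_0}\le1/2$, and let $K=\sup_{0<t\le t_0}t\,a(t)\le1$. Applying (7) for $t\le t_0/3$ gives $K\le K/2+C_1/\sqrt\ell$. Hence

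$$
a(1)\le a(t_0)\le \frac K{t_0}\le\frac{2C_1}{t_0\sqrt\ell}.\qquad∎
$$

*Proof of (b).* Let $f$ be an indicator function. The number $\pi(f)=\pi(P_{t+1}f)$ lies between the minimum and the maximum of $P_{t+1}f$. Apply the second bound in (3) to $g=P_1f$, and then Proposition 4. This gives

$$
d(t+1)\le\frac{C\,r(t)}{\sqrt\ell}.
$$

By (2), $r(T_{\rm eq}+s)\le e^{-\lambda s}\sqrt N$. This proves (b) for $s\ge1$. For $s<1$ it holds after enlarging $C$, since $d\le1$ and $\ell\le N$. ∎

## 6. The location of the cutoff: proof of (c)

We compare $h_t(\top)$ and $h_t(\bot)$ with solutions of an ordinary differential equation. An error of order $\sqrt N$ is enough.

Regard functions of $\eta$ as functions of the slot configuration $\xi\in\{0,1\}^{\mathbb T_N\times\{1,\dots,\kappa\}}$. Let $\nu_\rho$ be the product Bernoulli$(\rho)$ law on slots. Let $D_ug$ be the value of $g$ with slot $u$ occupied minus its value with $u$ empty. Differentiating the product measure gives

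$$
\frac d{d\rho}\nu_\rho(g)=\sum_u\nu_\rho(D_ug). \tag{8}
$$

For a slot $u$ above $x$, put $\phi_u=(1-\xi(u))c_x^+-\xi(u)c_x^-$. Then $F=\sum_u\phi_u$ and $\nu_\rho(\phi_u)=Q(\rho)$, where $Q$ is the polynomial $Q(\rho)=R(\kappa\rho)/\kappa$.

### The differential equation

Applying (8) to $F$ and using (D) gives $Q'\le-\lambda$ on $[0,1]$. Since $Q(0)>0>Q(1)$, the function $Q$ has a unique zero $\rho_\star\in(0,1)$. Thus $\alpha_\star=\kappa\rho_\star$ and $\gamma=-Q'(\rho_\star)\ge\lambda$.

Let $\rho_t^+$ and $\rho_t^-$ solve $\dot\rho=Q(\rho)$ from $1$ and $0$ respectively. Both converge monotonically to $\rho_\star$, and $|\rho_t^\pm-\rho_\star|\le e^{-\lambda t}$. By the mean value theorem, $\frac d{dt}\log(\rho_t^+-\rho_t^-)=-\gamma+O(e^{-\lambda t})$. Also, both solutions leave their starting points at nonzero speed. Hence

$$
ce^{-\gamma t}\le\rho_t^+-\rho_t^-\le Ce^{-\gamma t},\qquad \rho_t^\pm(1-\rho_t^\pm)\ge c\min(t,1). \tag{9}
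$$

### A covariance bound

**Lemma 5.** *Let $h:\Omega\to\mathbb R$ be translation invariant. Let $0<\rho<1$ and $\sigma=\sqrt{\rho(1-\rho)}$. For every slot $u$,*

$$
|\operatorname{Cov}_{\nu_\rho}(\phi_u,D_uh)|\le\frac C\sigma\Big(\frac{A(h)^2}N+A(h)B(h)\Big)^{1/2}.
$$

*Proof.* Use the orthonormal basis $\chi_S=\prod_{v\in S}\frac{\xi(v)-\rho}{\sigma}$ of $L^2(\nu_\rho)$, indexed by sets $S$ of slots. Write $\hat h(S)=\nu_\rho(h\chi_S)$. Since $D_uh=\sigma^{-1}\sum_{S\ni u}\hat h(S)\chi_{S\setminus\{u\}}$,

$$
\operatorname{Cov}_{\nu_\rho}(\phi_u,D_uh)=\frac1\sigma\sum_{S\ni u,\ |S|\ge2}\hat\phi_u(S\setminus\{u\})\,\hat h(S).
$$

Only sets lying above the $2m+1$ sites around $u$ contribute. There are boundedly many of them, and $|\hat\phi_u|\le C$. So it suffices to bound $\hat h(S)$ for one such set.

Choose a rightmost slot $v$ of $S$. For $0\le j\le n:=\lfloor N/2\rfloor$, obtain $S_j$ from $S$ by keeping $v$ fixed and shifting all the other slots $j$ sites to the left. Put $\psi_j=\hat h(S_j)$, and let $v'$ be $v$ shifted one site to the right.

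Since $|S|\ge2$ and $N>4m+2$, the sets $S_j$ are distinct. They all contain $v$, and none contains $v'$. Replacing $v$ by $v'$ in $S_j$ gives a translate of $S_{j+1}$, whose coefficient is $\psi_{j+1}$ by translation invariance.

Apply Bessel's inequality to $\sigma D_vh$ and to $h(\xi^{v\leftrightarrow v'})-h(\xi)$, where $\xi^{v\leftrightarrow v'}$ has the contents of $v$ and $v'$ exchanged. These functions are bounded by $A(h)$ and $B(h)$ respectively, so

$$
\sum_{j=0}^n\psi_j^2\le A(h)^2,\qquad\sum_{j=0}^{n-1}(\psi_{j+1}-\psi_j)^2\le B(h)^2.
$$

By Cauchy–Schwarz,

$$
\hat h(S)^2=\psi_0^2\le\min_j\psi_j^2+\sum_{j=0}^{n-1}|\psi_{j+1}^2-\psi_j^2|\le\frac{2A(h)^2}N+2A(h)B(h).\qquad∎
$$

### Conclusion

Assume $\beta\ge N^2$. Stirring preserves $\nu_\rho$. The slow jumps have total rate $O(N)$, and each changes a function $h$ by at most $B(h)$. Hence

$$
\nu_\rho(Lh)=\sum_u\nu_\rho(\phi_uD_uh)+O(NB(h)).
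$$

Let $\rho_s$ be either $\rho_s^+$ or $\rho_s^-$. Using (8) and $\dot\rho_s=\nu_{\rho_s}(\phi_u)$, we obtain for $0<s<t$

$$
\frac d{ds}\nu_{\rho_s}(h_{t-s})=-\sum_u\operatorname{Cov}_{\nu_{\rho_s}}(\phi_u,D_uh_{t-s})+O(NB(h_{t-s})).
$$

The function $h_{t-s}$ is translation invariant. By Lemma 5, (6) and (9), the right side has absolute value at most

$$
\frac{C\sqrt N\,e^{-\lambda(t-s)}}{\sqrt{\min(s,1)}}.
$$

The integral of this bound over $(0,t)$ is at most $C\sqrt N$, uniformly in $t$. Comparing the endpoints $s=0$ and $s=t$ gives

$$
|h_t(\top)-\kappa N\rho_t^+|+|h_t(\bot)-\kappa N\rho_t^-|\le C\sqrt N.
$$

Together with (9), this yields

$$
cNe^{-\gamma t}-C\sqrt N\le r(t)\le CNe^{-\gamma t}+C\sqrt N\qquad(t\ge0).
$$

Put $t_N=\log N/(2\gamma)$. Since $r(T_{\rm eq})=\sqrt N$, the left inequality gives $T_{\rm eq}\ge t_N-C$. The right inequality gives $r(t_N)\le C\sqrt N$, and then (2) gives $T_{\rm eq}\le t_N+C$. This proves (c) and completes the proof of the theorem. ∎
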